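\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}
\def\Ann{\operatorname{Ann}}\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}\def\cd{\operatorname{cd}}
\def\dv{\operatorname{div}}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\PP{\mathbb P}

\begin{document}
\title{Specialization of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Many arguments in algebraic geometry begin with equations depending on indeterminates $u=(u_1,\ldots,u_m)$ and end by giving $u$ a value $\alpha\in K^m$, where $K$ is an infinite field containing the ground field $k$. One then has to know which properties survive for \emph{almost all} $\alpha$, meaning outside a proper algebraic subset of $K^m$. This question is delicate for a local cohomology module. Such a module is a limit of infinitely many finitely generated modules, and each of them may exclude new values of $\alpha$.

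Let $R=k(u)[x]$ be a polynomial ring, $P$ a prime ideal and $S=R_P$, with maximal ideal $\fm$. Building on Krull's work on ideals [Kr], Nhi and Trung [NT] defined the specialization $L_\alpha$ of a finitely generated $S$-module $L$ by substituting $\alpha$ for $u$ in a presentation matrix. It is a module over $S_\alpha=k(\alpha)[x]_\wp$, where $\wp$ is an associated prime of $P_\alpha$. Their theorems on generalized Cohen-Macaulay modules and standard ideals rest on the case $\fa=\fm$ of the formula
\begin{equation}\tag{$*$}
\Ann H^i_{\fa_\alpha}(L_\alpha)=(\Ann H^i_\fa(L))_\alpha,\qquad i\ge0,
\end{equation}
which they deduced from local duality [NT, Lemma 3.5].

Later work has been phrased in terms of generic freeness. Extending results of Hochster, Roberts and Koll\'ar, Smith [Sm] proved that $H^i_I(M)$ is generically free over a base domain when $V(I)$ is finite over the base. Graded and more general versions, again for supports of relative dimension zero, are in [CCS] and [HY]. Cid-Ruiz and Smirnov [CS] allow any ideal, but require $M$ to be a smooth algebra. On the negative side, generic flatness fails for supports of relative dimension two by Katzman's example [Ka]; see also [BCS]. For supports of relative dimension three, even vanishing is not preserved. This follows from the example of Brenner and Monsky [BrM] in characteristic two and from the recent examples of Bhatt and Ma [BhM].

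The purpose of this paper is to find the exact bound on the dimension of the support under which local cohomology specializes. We prove the following, in every characteristic.
\begin{itemize}
\item[(A)] If $\dim L/\fa L\le1$, then the annihilator and the support of every $H^i_\fa(L)$ specialize for almost all $\alpha$. More generally, local cohomology with support of relative dimension at most one is generically free over any Noetherian base domain, and its annihilator and support commute with passage to the fibres (Theorems 3.1 and 3.2).
\item[(B)] There are a domain $L$ and an ideal $\fa$ with $\dim S/\fa=2$ such that, for some $i$, we have $H^i_\fa(L)\ne0$ and $H^i_{\fa_\alpha}(L_\alpha)=0$ for a Zariski dense set of $\alpha$. The cohomological dimension drops at these $\alpha$ (Theorem 4.5).
\end{itemize}
If $P_\alpha$ has several associated primes, then $(*)$ must be read over the semilocal ring defined by all of them; we show by an example that this is necessary. We know of no earlier example in characteristic zero in which cohomological dimension fails to specialize.

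Each statement has its own difficulty. For (A), duality no longer turns local cohomology into a finitely generated module, and the answer depends on analytic branches. For (B), our starting point is Lesieutre's discovery [Le] that nefness of a real divisor is not an open condition. The divisor has irrational coefficients, and these have to be encoded in an algebraic variety.

There are four sections. Section 1 collects the forms of generic freeness and duality that we need. Section 2 proves a relative Hartshorne-Lichtenbaum theorem. As a by-product we settle, for algebras essentially of finite type over a field, the two dimensions left open in [BhM]. Section 3 proves (A), and Section 4 proves (B). We refer to [BS] for local cohomology and to [La] for divisors. The standard spreading out arguments of [EGA, \S\S8, 9] are used without comment.

\section{Generic freeness and duality}

In the first three sections $A$ is a Noetherian domain with fraction field $F$, and $B$ is a finitely generated $A$-algebra. The letter $\kappa$ denotes any field which is an $A$-algebra, and $M_\kappa=M\otimes_A\kappa$. A statement holds \emph{generically} if it holds, for all $\kappa$ at once, after inverting one nonzero element of $A$. In proofs we make finitely many such inversions without changing notation. We use three known facts.

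\smallskip
(G1) If $B'$ is a finitely generated $B$-algebra, $U$ a finitely generated $B'$-module and $U_0\subseteq U$ a finitely generated $B$-submodule, then $U/U_0$ is generically free [HR, Lemma 8.1]. Apply this to the image of the map $B\to U^r$ given by $r$ generators of $U$. It follows that generically
$$\Ann_{B_\kappa}U_\kappa=(\Ann_BU)B_\kappa.$$

(G2) If $J$ is an ideal with $\dim(B/J)_F\le0$ and $M$ is a finitely generated $B$-module, then all $H^i_J(M)$ are generically free [Sm].

\smallskip
(G3) If the terms and the cohomology of a bounded complex are flat over $A$, then its cohomology commutes with base change.
\smallskip

For a complex $C$ of $B$-modules put $C^\vee=\mathbf R\!\Hom_B(C,B)$. The next lemma is the generic local duality of [Sm] and [HY] in a form suited to complexes.

\begin{Lemma}
Let $B$ be smooth over $A$ of pure relative dimension $n$, and let $\dim(B/J)_F\le0$. For a finitely generated module $N$ put $N^*=H^n_J(N^\vee)$. Fix such an $N$ and a map $C\to C'$ of bounded complexes of finitely generated projective $B$-modules. The following hold generically.
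\begin{itemize}
\item[(i)] Each $H^i_J(C)$ is projective over $A$ and commutes with base change.
\item[(ii)] $H^i_J(N^\vee)=0$ for $i\ne n$, and $N^*$ is projective over $A$. At each maximal ideal of $B_\kappa$ containing $J$, the module $(N^*)_\kappa$ is the Matlis dual of $N_\kappa$.
\item[(iii)] $H^i_J(C)\cong H^{n-i}(C^\vee)^*$. The kernel and the image of $H^i_J(C)\to H^i_J(C')$ are each of the form $U^*$ with $U$ finitely generated.
\end{itemize}
\end{Lemma}

\begin{proof}
By (G2), $H^i_J(B)$ is free over $A$, hence zero for $i\ne n$. Thus $H^i_J(C)$ is the cohomology in degree $i-n$ of $C\otimes H^n_J(B)$. The terms of this complex and the cokernels of its differentials are modules $H^n_J(M)$ with $M$ finitely generated, so they are free. Hence the images of the differentials are projective, and so is the cohomology. With (G3) this gives (i).

We may assume that $N$ is free over $A$ and has a finite projective resolution over $B$. Then (ii) follows from (i) and local duality on the fibres.

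Apply (ii) to the cohomology modules of $C^\vee$ and $C'^\vee$. The spectral sequences computing $H^i_J(C^{\vee\vee})$ and $H^i_J(C'^{\vee\vee})$ degenerate and give the isomorphism in (iii), compatibly with $C\to C'$. By (ii), the functor $*$ generically preserves any given short exact sequence. This proves the last assertion.
\end{proof}

Let $Q$ be an ideal and $U$ a finitely generated module. Put $U\langle Q\rangle=U/\bigcap_sQ^sU$. By Krull's intersection theorem this is the image of $U$ in the product of its localizations at the maximal ideals containing $Q$. Moreover, $U=U\langle Q\rangle$ if and only if $\fp+Q\ne(1)$ for all associated primes $\fp$ of $U$.

\begin{Lemma}
Let $U$ be a finitely generated $B$-module and $Q$ an ideal of $B$. Generically there is a quotient $\bar U$ of $U$ such that $\bar U_\kappa=U_\kappa\langle Q\rangle$ for all $\kappa$.
\end{Lemma}

\begin{proof}
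Let $\bar U$ be the image of $U$ in $U_F\langle Q\rangle$. Generically the kernel of $U\to\bar U$ is killed by an element of $1+Q$. It remains to show that $\bar U_\kappa$ is $Q$-adically separated. This property is insensitive to field extensions. So we may replace $A$ by a finite extension domain and assume that $B_F/\fp$ is geometrically integral for every associated prime $\fp$ of $\bar U_F$.

The module $\bar U_F$ has a finite filtration each of whose factors embeds in a finite free $B_F/\fp$-module for one of these primes. Indeed, start with $0:_{\bar U_F}\fp$ for a maximal associated prime $\fp$. The quotient embeds in a finite sum of copies of $\bar U_F$, so it has no new associated primes, and we can repeat.

Spread out these data. Generically the filtration and the embeddings survive in all fibres, the fibres of $B/\fp$ are integral [EGA, 9.7.7], and those of $B/(\fp+Q)$ are nonzero. Krull's criterion now applies to $\bar U_\kappa$.
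\end{proof}

\section{Vanishing of top local cohomology}

For a scheme $V$ let $\cd V$ be its cohomological dimension for quasi-coherent sheaves. For a finitely generated module $M$ put $\cd(I,M)=\sup\{i\mid H^i_I(M)\ne0\}$. This number depends only on $\Supp M$ and does not increase when the support shrinks [DNT, Theorem 2.2].

The completion of an excellent Henselian local domain is a domain [EGA, 18.9.2]. Hence the Hartshorne-Lichtenbaum theorem [BS, 8.2.1] takes the following form.

\smallskip
(HL) Let $(O,\fm)$ be an excellent Henselian local ring, $I\subseteq\fm$, and $M$ a finitely generated module of dimension at most $d$. Then $H^d_I(M)\ne0$ if and only if there is $\fq\in\Supp M$ such that $\dim O/\fq=d$ and $\fq+I$ is $\fm$-primary.
\smallskip

To make such vanishing spread out we will derive it from the affineness of finitely many schemes. The bound we use is that of Roth and Vakil [RV] for affine stratifications.

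\begin{Lemma}
Let $V$ be a Noetherian scheme and $V_1$ a closed subscheme such that $j:V\setminus V_1\to V$ is an affine morphism. Then
$$\cd(V\setminus V_1)\le\cd V\le\max\{\cd(V\setminus V_1),\ \cd V_1+1\}.$$
\end{Lemma}

\begin{proof}
The functor $j_*$ preserves cohomology, and the kernel and cokernel of $\mathcal F\to j_*j^*\mathcal F$ are supported on $V_1$.
\end{proof}

\begin{Proposition}
Let $I$ be any ideal of $B$ and $M$ a finitely generated $B$-module with $\dim M_F\le d$. If $H^d_I(M_F)=0$, then generically $H^i_I(M)=0$ for all $i\ge d$.
\end{Proposition}

\begin{proof}
Cohomological dimension is unchanged by finite surjective maps and by faithfully flat extensions. So we may make finite extensions of $A$, pass to the normalized components of the support, and assume that $M=B$ and that $B_{\bar F}$ is a normal domain. If $d\le1$, then $IB_F$ is zero or the unit ideal, and the assertion is clear.

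Let $d\ge2$ and $V=\Spec B_{\bar F}\setminus V(I)$, which we may assume nonempty. It suffices to find closed subsets
$$V=V_0\supseteq V_1\supseteq\cdots\supseteq V_{d-2}\supseteq V_{d-1}=\emptyset$$
with all $V_j\setminus V_{j+1}$ affine. Indeed, such a chain spreads out over a finite extension of $A$, and Lemma 2.1 then gives $\cd(\Spec B\setminus V(I))\le d-2$.

If $\dim V<d$, we remove dense affine open subsets successively and use that a quasi-affine curve is affine. Suppose that $\dim V=d$. Let $X$ be the normalization of a projective closure of $\Spec B_{\bar F}$. The hypothesis shows that $V(I)$ has no isolated points. So the closure of each of its components meets the connected divisor at infinity, and $X\setminus V$ is connected. Let $Y_0\to X$ be the normalized blow-up of $X\setminus V$. Then $\Delta=Y_0\setminus V$ is the support of an effective Cartier divisor, and it is connected by Zariski's main theorem.

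Let $Y_{j+1}$ be a general hyperplane section of $Y_j$ for $j<d-2$. Each $Y_j$ is normal and irreducible [Se]. We claim that $\Delta\cap Y_j$ is connected. Assume this for some $j$ with $\dim Y_j\ge3$. The complete local rings of $Y_j$ are domains. By Grothendieck's connectedness theorem [SGA2, XIII, 2.1], the punctured spectrum of $\Delta\cap Y_j$ at a closed point is therefore connected. Thus any two components of $\Delta\cap Y_j$ are joined by a chain of components in which neighbours share a curve. A hyperplane meets all these curves and cuts each component in a connected set. This proves the claim for $j+1$.

Put $V_j=V\cap Y_j$. For $j<d-2$, the set $V_j\setminus V_{j+1}$ is the complement of a Cartier divisor in an affine variety, so it is affine. Let $Y_{d-2}\to W\to X$ be the Stein factorization. Then $V_{d-2}$ is open in the normal surface $W$. Its complement is connected and contains the curve at infinity, so it has no isolated points. Hence $V_{d-2}$ is obtained by removing curves from a normal affine surface. It is affine by (HL) and Serre's criterion.
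\end{proof}

Bhatt and Ma found local cohomology modules with nonclosed support over affine algebras of dimension $5$ and over local rings of dimension $6$. They asked about dimension $4$, and about dimension $5$ in the local case [BhM, Remark 1.4]. The following consequence is not needed later.

\begin{Corollary}
Let $B$ be a finitely generated algebra of dimension at most $4$ over a field, or a local ring of dimension at most $5$ essentially of finite type over a field. Then $\Supp H^i_I(M)$ is closed for all $i$, all $I$ and all finitely generated $M$.
\end{Corollary}

\begin{proof}
By Nagata's topological criterion it suffices, for each $\fp$ outside the support, to find a nonempty open subset of $V(\fp)$ outside the support. If $\fp$ has height at least $4$, we take $\{\fp\}$. Otherwise we show that $H^i_I(M)$ vanishes near $\fp$. We may assume that $\fp\supseteq I$, that $B$ is finitely generated over a polynomial ring $A$, that $\fp$ is a closed point of $\Spec B_F$, and that $\dim B_F\le3$.

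For $i\le1$ the module has finitely many associated primes, and for $i\ge3$ the support of $H^i_I(M_F)$ is finite [Ma]. Together with Proposition 2.2 this settles all cases except $i=2$.

Work over the Henselization $(O,\fm)$ at $\fp$. Call a prime $\fq$ bad if $\fq+I$ is $\fm$-primary. Let $\fc$ be the intersection of $\fm$ and the bad associated primes of $M$. Put $M_0=\Gamma_\fc M$ and $M_1=M/M_0$. Choose $h\in\fc$ which kills $M_0$ and is regular on $M_1$. By (HL), $\cd(I,M_1)\le2$. Since $H^2_I(M_1)$ embeds in $H^3_I(M_0)$, it is killed by $h$, and so it equals $H^2_I(M_1/hM_1)$.

If this module were nonzero, (HL) would give a bad $\fq\in\Supp M_1$ with $\dim O/\fq=2$. Then $h$ would kill all the quotients $H^2_\fm(M_1/\fq^sM_1)$. By local duality it would kill all $(M_1/\fq^sM_1)_\fq$, hence $(M_1)_\fq$, which is absurd.

Thus $\Supp M_1\setminus V(I)$ is affine, and this remains true on an \'etale neighbourhood of $\fp$. For large $s$ the module $\fc^sM$ is supported in $\Supp M_1$. Therefore $H^2_I(M)=H^2_{I+\fc}(M/\fc^sM)$ on this neighbourhood, and the latter module vanishes near $\fp$ by (G2).
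\end{proof}

\section{Specialization for supports of dimension one}

\begin{Theorem}
Let $I,Q$ be ideals of $B$ and $M$ a finitely generated $B$-module with $\dim(M/IM)_F\le1$. Generically the following hold for all $i$.
\begin{itemize}
\item[(i)] $H^i_I(M)$ is free over $A$ and commutes with arbitrary base change.
\item[(ii)] There is an ideal $\fc_i$ of $B$ with $\Supp H^i_I(M_\kappa)=V(\fc_iB_\kappa)$ for all $\kappa$.
\item[(iii)] There is an ideal $\fb_i$ of $B$ such that for all $\kappa$,
$$\bigcap_{\fn\supseteq Q}\Ann_{B_\kappa}H^i_I(M_\kappa)_\fn=\fb_iB_\kappa,$$
where $\fn$ runs through maximal ideals of $B_\kappa$. For $Q=0$ the left side is $\Ann H^i_I(M_\kappa)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Replace $I$ by $I+\Ann M$ and then $Q$ by $Q+I$. By Noether normalization we may assume that $B=A[t,x_2,\ldots,x_n]$ is a polynomial ring and that $B/I$ is finite over $A[t]$. Each finitely generated module we name may be assumed $A$-free and of finite projective dimension. Put
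$$H^i=H^i_I(M),\qquad N_q=\Ext^q_B(M,B),\qquad X_{pq}=\Ext^{n-p}_B(N_q,B).$$
Only finitely many of these modules are nonzero, and $\dim(X_{pq})_F\le p$.

\smallskip
\emph{Step 1. The torsion of $H^i$.}
Apply Lemma 1.1 and (G2) over the domain $A[t]$. We obtain a nonzero $g\in A[t]$, which we may take monic, such that the conclusions of Lemma 1.1 hold for $M$ and the $N_q$ over $A[t]_g$. In particular $H^i_g$ is projective over $A[t]_g$, and we can arrange that
\begin{equation}
H^j_I(N_q^\vee)_g=0\quad(j\ne n-1),\qquad H^p_I(X_{pq})_g=0.
\end{equation}
For the last equality note that $X_{pq}$ has dimension less than $p$ over $F(t)$. Since $g$ is monic, $A[t]_g$ is free over $A$. So $H^i_g$ is projective over $A$.

Put $J=I+(g)$ and $T^i=\Gamma_g(H^i)$. The ring $B/J$ is finite over $A$, so we may assume that $H^j_J(N_q^\vee)=0$ for $j\ne n$. Consider the long exact sequence
\begin{equation}
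\cdots\to H^j_J(-)\to H^j_I(-)\to H^j_I(-)_g\to H^{j+1}_J(-)\to\cdots.
\end{equation}
It shows that $H^j_I(N_q^\vee)$ is $g$-torsion-free for $j=n-1$, is $g$-torsion for $j=n$, and is zero otherwise. The spectral sequence for $M=M^{\vee\vee}$ therefore reduces to exact sequences
$$0\to H^n_I(N_{n-i}^\vee)\to H^i\to H^{n-1}_I(N_{n-1-i}^\vee)\to0,$$
and $T^i=H^n_I(N_{n-i}^\vee)$. By the hypercohomology spectral sequence, $T^i$ has a finite filtration whose factors are subquotients of the modules $H^p_I(X_{p,n-i})$.

\smallskip
\emph{Step 2. A parameter which kills the torsion.}
Let $(O,\fm)$ be the Henselization of $B_F$ at one of the finitely many points of $V(J)$. Consider those minimal primes $\fq$ of the modules $X_{pq}\otimes O$ for which $\fq+IO$ is $\fm$-primary. Let $\fc$ be their intersection with $\fm$. Then $\fc+IO$ is $\fm$-primary. Since $\dim O/IO\le1$, prime avoidance gives $h\in\fc$ such that $(I,h)O$ is $\fm$-primary.

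Replace $h$ by a high power. Then the minimal primes of $h(X_{pq}\otimes O)$ are the minimal primes of $X_{pq}\otimes O$ which do not contain $h$. By (HL),
$$H^p_I(h(X_{pq}\otimes O))=0.$$

Do this at every point of $V(J)$, descend to \'etale neighbourhoods, take their disjoint union, and spread out over $A$. We obtain an \'etale $B$-algebra $B'$ and $h\in B'$ with
$$B/J=B'/JB',\qquad \sqrt{(I,h)B'}=\sqrt{JB'}.$$
Write a prime for base change to $B'$. The module $H^p_I(hX'_{pq})_F$ vanishes at the points of $V(J)$ by construction. It vanishes at the other points of $V(I)$ by (1), since $g$ and $h$ are units there. By Proposition 2.2 we may assume that $H^p_I(hX'_{pq})=0$.

Multiplication by $h$ on $X'_{pq}$ factors through $hX'_{pq}$. So $h$ kills $H^p_I(X'_{pq})$. Note that $(T^i)'=T^i$, because $T^i$ is $J$-torsion. By Step 1, after replacing $h$ by a power we have
\begin{equation}
\Gamma_h((H^i)')=T^i,\qquad hT^i=0,\qquad\text{and hence}\qquad T^i\cap h(H^i)'=0.
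\end{equation}

\smallskip
\emph{Step 3. Freeness.}
Let $C$ be the cone of multiplication by $h$ on a finite projective resolution of $M'$. Since $C_h$ is exact, $H^i_I(C)=H^i_J(C)$. By (3) there are exact sequences
$$0\to(H^i)'/h(H^i)'\to H^i_J(C)\to T^{i+1}\to0,$$
and $T^i$ maps injectively to $H^i_J(C)$. Thus $T^i$ is the image of $H^i_J(M')\to H^i_J(C)$. Likewise $(H^i)'/h(H^i)'$ is the kernel of the map $H^i_J(C)\to H^{i+1}_J(C)$ induced by $C\to M'[1]\to C[1]$. By Lemma 1.1 for $B'$, the module $T^i$ is projective over $A$, and
\begin{equation}
(H^i)'/h(H^i)'\cong U_i^*
\end{equation}
for a finitely generated $B'$-module $U_i$.

From (2) we get exact sequences
\begin{gather*}
0\to H^1_{(g)}(H^i)\to H^{i+1}_J(M)\to T^{i+1}\to0,\\
0\to H^i/T^i\to H^i_g\to H^1_{(g)}(H^i)\to0.
\end{gather*}
Since $H^{i+1}_J(M)$ is free by (G2), they show in turn that $H^1_{(g)}(H^i)$, $H^i/T^i$ and $H^i$ are projective over $A$. A projective module over a Noetherian domain is free if it is not finitely generated [Ba], and is generically free otherwise. Applying (G3) to the \v Cech complex completes the proof of (i).

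\smallskip
\emph{Step 4. Annihilators and supports.}
Fix $i$ and write $H=H^i$, $T=T^i$, $U=U_i$, $N=N_{n-1-i}$. By a \emph{curve} we mean a nonmaximal prime of $B_\kappa$ containing $I$. Curves correspond to the maximal ideals of $B\otimes_{A[t]}\kappa(t)$ containing $I$.

The sequences of Step 3 stay exact after base change. So $T_\kappa=\Gamma_g(H_\kappa)$, and (3) holds on the fibre. In particular $T_\kappa$ embeds in $H'_\kappa/hH'_\kappa=(U^*)_\kappa$. The module $(H_\kappa)_g$ is torsion-free over $\kappa[t]$. By Lemma 1.1 over $A[t]$, its localization at a curve $\fq$ is the Matlis dual of $(N_\kappa)_\fq$.

Let $\fn\supseteq I$ be a maximal ideal of $B_\kappa$. Matlis duality preserves annihilators. We conclude that $b\in B_\kappa$ kills $(H_\kappa)_\fn$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $b$ kills $(N_\kappa)_\fq$ for every curve $\fq\subset\fn$;
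\item[(b)] if $\fn\supseteq J$, then $b$ kills the localization of $U_\kappa$ at the point of $\Spec B'_\kappa$ above $\fn$.
\end{itemize}

We apply Lemma 1.2 three times. First, let $\bar U$ be the quotient of $U$ belonging to the ideal $(Q+J)B'$. Secondly, let $B/I_1$ be the quotient of $B/I$ belonging to $Q$. The curves containing $I_1$ are exactly those which lie in a maximal ideal containing $Q$. Thirdly, work over $A[t]$ and let $\bar N$ be the quotient of $N_{g_1}$ belonging to $I_1$, for a suitable monic $g_1\in A[t]$. We may assume that $\bar N$ and $(N/IN)_{g_1}$ are free over $A[t]_{g_1}$.

By (a) and (b), the intersection in (iii) is $\Ann_{B_\kappa}(\bar U\oplus\bar N)_\kappa$. Similarly, $\Supp H_\kappa$ is the closed set defined by $\Ann_{B_\kappa}(U/JU\oplus(N/IN)_{g_1})_\kappa$. Both direct sums are finitely generated over $B'\times B_{g_1}$. So (ii) and (iii) follow from (G1).
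\end{proof}

We now return to the notation of the introduction. Let $\tilde S_\alpha$ be the semilocal ring of $R_\alpha=k(\alpha)[x]$ at all associated primes of $P_\alpha$. The substitution $u\to\alpha$ defines specializations over $\tilde S_\alpha$, and their localizations are the specializations of [NT]. If $P_\alpha$ has only one associated prime, then $\tilde S_\alpha=S_\alpha$.

\begin{Theorem}
Let $L$ be a finitely generated $S$-module and $\fa$ an ideal of $S$ with $\dim L/\fa L\le1$. For almost all $\alpha$ and all $i\ge0$:
\begin{itemize}
\item[(i)] $\Ann H^i_{\fa_\alpha}(L_\alpha)=(\Ann H^i_\fa(L))_\alpha$ over $\tilde S_\alpha$.
\item[(ii)] $\Supp H^i_\fa(L)=V(\fc)$ for an ideal $\fc$ of $S$, and $\Supp H^i_{\fa_\alpha}(L_\alpha)=V(\fc_\alpha)$.
\end{itemize}
In particular, over each of the local rings $S_\alpha$, the module $H^i_{\fa_\alpha}(L_\alpha)$ vanishes if and only if $H^i_\fa(L)$ does, and $\cd(\fa_\alpha,L_\alpha)=\cd(\fa,L)$.
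\end{Theorem}

\begin{proof}
Choose a finitely generated $k[u,x]$-module $M$ and an ideal $I$ which localize to $L$ and $\fa$. Put $Q=P\cap k[u,x]$. Choose $f\notin Q$ such that, over $B=k[u,x]_f$, every component of $\Supp M/IM$ passes through $Q$. Let $t_1,\ldots,t_s\in k[u,x]$ give a Noether normalization of $R/P$ over $k(u)$, and put $A=k[u,t]$.

Then $QB_F$ is a maximal ideal with local ring $S$, and $\dim(M/IM)_F\le1$. So Theorem 3.1 applies after inverting some $a(u,t)\ne0$. Taking $\kappa=F$ gives
$$\fb_iS=\Ann H^i_\fa(L),\qquad V(\fc_iS)=\Supp H^i_\fa(L).$$

For almost all $\alpha$ we have $a(\alpha,t)\ne0$, so we can also take $\kappa=k(\alpha)(t)$. Moreover, $R_\alpha/P_\alpha$ is finite over $k(\alpha)[t]$ and unmixed of dimension $s$, and $f_\alpha$ lies in no associated prime of $P_\alpha$ [NT, Lemmas 1.1 and 1.2]. These primes therefore correspond exactly to the maximal ideals of $B_\kappa$ containing $Q$. Finally, $L_\alpha$, $\fa_\alpha$, $(\fb_iS)_\alpha$ and $(\fc_iS)_\alpha$ are the localizations of $M_\kappa$, $IB_\kappa$, $\fb_iB_\kappa$ and $\fc_iB_\kappa$, by the definition and [NT, Lemma 2.4]. The assertions now follow from Theorem 3.1 (ii) and (iii).
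\end{proof}

For $\fa=\fm$ the annihilator in (i) is that of a finitely generated Ext module. So it localizes, and we recover [NT, Lemma 3.5].

\begin{Corollary}
If $\dim L\le2$, the conclusions of Theorem 3.2 hold for every ideal $\fa$.
\end{Corollary}

\begin{proof}
The theorem applies to $\bar L=L/\Gamma_\fa L$. In particular $\Gamma_{\fa_\alpha}\bar L_\alpha=0$, so $\Gamma_{\fa_\alpha}L_\alpha=(\Gamma_\fa L)_\alpha$. This settles $i=0$ by [NT, Theorem 2.6]. For $i>0$ we may replace $L$ by $\bar L$.
\end{proof}

\noindent\emph{Example.} The ring $\tilde S_\alpha$ in (i) cannot be replaced by $S_\alpha$. In $\mathbb C(u)[x,y,z]$ take
$$P=(x,y,z^2-u),\qquad L=S/(x^2-uy^2),\qquad \fa=(x-zy,z^2-u),$$
and $\wp=(x,y,z-\sqrt\alpha)$. The ideal $\fa_\alpha$ is principal on the plane $x=\sqrt\alpha\,y$ and maximal on the plane $x=-\sqrt\alpha\,y$. Hence $H^2_{\fa_\alpha}(L_\alpha)$ has annihilator $(x+\sqrt\alpha\,y)$ in $S_\alpha$. But an ideal of $S$ containing the prime $(x^2-uy^2)$ specializes either to $(x^2-\alpha y^2)$ or to an ideal of height at least two.

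\section{Failure of specialization for supports of dimension two}

In this section $k=K$ is an uncountable algebraically closed field of any characteristic. We construct a family of affine line bundles $V\to Z$ over projective varieties in which $\cd V=\dim Z$ generically, while $\cd V<\dim Z$ for a dense set of parameters. The first lemma is a geometric form of Hochster's criterion for solid algebras [Ho]. Its use for affine bundles goes back to Brenner [Br].

\begin{Lemma}
Let $Z$ be an integral projective variety of dimension $n$ and $V=\Spec_Z\cA$ an affine $Z$-scheme of finite type. Then $\cd V\le n$. Equality holds if and only if there is a nonzero $\cO_Z$-linear map from $\cA$ to a line bundle.
\end{Lemma}

\begin{proof}
The inequality is clear. Every coherent sheaf on $V$ is a quotient of a sum of line bundles pulled back from $Z$. So equality means that $H^n(Z,\cA\otimes\Lambda^{-1})\ne0$ for some line bundle $\Lambda$. The dual of this space is $\Hom(\cA,\omega_Z\otimes\Lambda)$. The sheaf $\omega_Z$ is torsion-free of rank one, so it contains a line bundle and embeds in another.
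\end{proof}

Next we give a variant of Lesieutre's example [Le] which involves only $\sqrt3$. Fix an irreducible nodal cubic in $\PP^2$. Identify its smooth locus with $\mathbb G_m$, taking a flex as origin. Let $X_0$ be the blow-up of $\PP^2$ at the points $p_1,\ldots,p_{12}$ with distinct coordinates $u_1,\ldots,u_{12}\in\mathbb G_m$. Let $H$ be the class of a line and $E_i$ the exceptional curves. Put
$$D=12H-\sum\mu_iE_i,\qquad
\mu_i=\begin{cases}3+\sqrt3,&i\le6,\\3-\sqrt3,&i>6.\end{cases}$$

\begin{Lemma}
The class $D$ is nef when the $u_i$ are algebraically independent over $k$. It is not nef for a Zariski dense set of values in $(k^*)^{12}$.
\end{Lemma}

\begin{proof}
Let $C_0\in|-K_{X_0}|$ be the strict transform of the cubic. A class $dH-\sum n_iE_i$ orthogonal to $C_0$ restricts to $\prod u_i^{-n_i}\in\operatorname{Pic}^0C_0$. Put
$$\delta_1=2H-E_1-\cdots-E_6,\qquad\delta_2=2H-E_7-\cdots-E_{12},\qquad\theta=2+\sqrt3.$$
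Then $\delta_1^2=\delta_2^2=-2$, $\delta_1\cdot\delta_2=4$ and $D=\mu_1\delta_1+\mu_{12}\delta_2$.

In the generic case, restriction to $C_0$ is injective on $C_0^\perp$. Thus no three of the points are collinear. The quadratic transformation at any three of them presents $X_0$ again as a blow-up of twelve distinct smooth points of a cubic, with the same $C_0$. So it can be iterated, and all translates of $H$ under the Weyl group are nef. This group contains the reflections $s_j(v)=v+(v\cdot\delta_j)\delta_j$. The map $s_1s_2$ fixes the orthogonal complement of $\delta_1,\delta_2$. It has the eigenvalue $\theta^2$ on $D$ and $\theta^{-2}$ on the conjugate $\bar D$. The projection of $H$ to the span of $\delta_1,\delta_2$ is $(D+\bar D)/6$. Hence $D=6\lim\theta^{-2j}(s_1s_2)^jH$ is nef.

Define $a_0=0$, $a_1=1$, $a_{j+1}=4a_j-a_{j-1}$, and put $\delta=a_{j+1}\delta_1+a_j\delta_2$. Then
$$\delta^2=-2,\qquad\delta\cdot C_0=0,\qquad D\cdot\delta=-6(\sqrt3-1)\theta^{-j}<0.$$
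Suppose that $(u_1\cdots u_6)^{a_{j+1}}(u_7\cdots u_{12})^{a_j}=1$, so that $\delta|_{C_0}$ is trivial. We have $h^2(\delta-C_0)=h^0(-\delta)=0$. So $H^1(\delta)$ maps onto $H^1(\cO_{C_0})\ne0$. Since $\chi(\delta)=h^2(\delta)=0$, the class $\delta$ is effective, and $D$ is not nef. As $j$ varies, these equations define infinitely many distinct subtori of codimension one. Their union is dense.
\end{proof}

We now construct $V$. Following Cutkosky [Cu], we obtain the irrational numbers $\mu_i$ from the nef cone of an abelian surface. Let $T$ be the square of an elliptic curve over $k$, with fibre classes $f_1,f_2$ and diagonal $\Delta$. Put $\ell=f_1+3f_2$ and $\rho=\Delta-f_1-f_2$. Then $\ell^2=6$, $\rho^2=-2$ and $\ell\cdot\rho=0$. Set
$$(Q_i,N_i,b_i)=\begin{cases}(3\rho-3\ell,\ \ell,\ 5),&i\le6,\\(\ell-3\rho,\ \rho,\ 3),&i>6.\end{cases}$$
A real class on $T$ is ample if its square and its product with $\ell$ are positive. So $Q_i+tN_i$ is ample for $\mu_i<t\le b_i$, and
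\begin{equation}
\gamma_i=Q_i+\mu_iN_i\ \text{ is nef},\qquad\gamma_i^2=0,\qquad\gamma_i\cdot N_i>0.
\end{equation}

Let $h$ be the class of a point of $\PP^1$. Let $W_i$ be the $\PP^1$-bundle over $T\times\PP^1$ with disjoint sections $G_i,G_i'$ such that $G_i'-G_i\sim N_i+h$. Put $M_i=Q_i+b_iG_i'$. Then
\begin{align*}
M_i-tG_i&\equiv Q_i+t(N_i+h)+(b_i-t)G_i'\\
&\equiv Q_i+b_i(N_i+h)+(b_i-t)G_i.
\end{align*}
No curve lies in both sections, so this class is nef for $\mu_i\le t\le b_i$. For $\mu_i<t<b_i$ the same argument applies to all nearby classes, so it is ample.

Let $W=\PP^3\times W_1\times\cdots\times W_{12}$, which has dimension $n=51$. Write $H$ also for the hyperplane class of $\PP^3$, and put
$$M=H+\sum M_i,\qquad G=\sum G_i,\qquad\Pi=M-\sum\mu_iG_i.$$
Then $\Pi$ is nef, and $\Pi-\varepsilon G$ is ample for a small $\varepsilon>0$.

Let $x_1,x_2,z$ be coordinates on $\PP^2$, and assume that no $p_i$ lies on $z=0$. Fix $e\in\{2,3\}$ invertible in $k$. Let $\beta$ be a form of degree $e$ and $\lambda$ a linear form in $x_1,x_2,z$. \emph{The parameters $u$ are $u_1,\ldots,u_{12}$ together with the coefficients of $\beta$ and $\lambda$.}

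The fibre of $W_i$ over $0\in T$ is the ruled surface $\mathbb F_1$. We identify it, by a translation of the plane, with the blow-up of $\PP^2$ at $p_i$. Then $G_i$ restricts to $E_i$ and $G_i'$ to a line. Let $X$ be the fibre product over $\PP^2$ of $X_0$ and the surface $y^e=\beta$ in $\PP^3$. It is embedded in $W$, and since $1+\sum b_i=49$ we have
$$M|_X\sim49H,\qquad\Pi|_X\equiv D+37H.$$
For the generic parameter, choose a divisor $\Theta$ on $W$ such that $\mathcal I_X(\Theta)$ is globally generated. Then choose an integer $r>0$ such that $r(\Pi-\varepsilon G)-\Theta$ is ample. We use this $r$ for all parameters.

Let $\Xi\subset X$ be defined by $z^{37r}=0$. It is disjoint from $G$. Let $Z\to W$ be the blow-up of $\Xi$, with exceptional Cartier divisor $E$. Put $\cL=\cO(rM)$ and
$$\eta=z^{37r-1}y\lambda^{12r}\in H^0(X,\cL).$$
Locally on $Z$, let $w$ be a fibre coordinate on $\cL$, let $\tilde\eta$ be a lift of $\eta|_\Xi$ to $W$, and let $s$ be an equation of $E$. The algebras
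$$\cA=\cO_Z[(w-\tilde\eta)/s]$$
do not depend on these choices. They define a torsor $V=\Spec_Z\cA$ under $\cL(-E)$. Its sections are the sections of $\cL$ congruent to $\eta$ modulo $E$.

We also need a larger $\cO_Z$-module $\cA^+$. It equals $\cA$ on $Z\setminus G$. On $Z\setminus E$, where $\cA=\bigoplus_{j\ge0}\cL^{-j}$, it is
$$\cA^+=\bigoplus_{j\ge0}\cL^{-j}\Big(\sum_i\lfloor jr\mu_i\rfloor G_i\Big).$$

\begin{Lemma}
For the generic parameter, $\cd V=n$.
\end{Lemma}

\begin{proof}
We may work over $\overline{k(u)}$. We first show that $r\Pi-E$ is nef. Let $C\subset Z$ be an integral curve. If $C\subset G$, then $E\cdot C=0$ and we use that $\Pi$ is nef. Suppose that $C\not\subset G$. The sections of $\mathcal I_X(\Theta)$ give sections of $\cO_Z(\Theta-E)$. If one of these is nonzero on $C$, then each term on the right of
$$r\Pi-E=\big(r(\Pi-\varepsilon G)-\Theta\big)+r\varepsilon G+(\Theta-E)$$
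is nonnegative on $C$. Otherwise $C$ maps into $X$, and $z^{37r}$ is an equation of $E$ near $C$. Then $(r\Pi-E)\cdot C=rD\cdot C\ge0$ by Lemma 4.2.

Filter $\cA^+$ by the degree in $w$. The $j$th factor is the inverse of a line bundle $\mathcal N_j$ of class
$$j(r\Pi-E)+\sum_i\{jr\mu_i\}G_i,$$
where the braces denote fractional parts. The last sum is bounded. So one ample divisor, added to any of these classes, gives a nef class. By Fujita's vanishing theorem, which holds in all characteristics [La, 1.4.35 and 1.4.36], there is a line bundle $\Lambda$ with $H^0(\Lambda)\ne0$ and $H^1(\mathcal N_j\otimes\Lambda)=0$ for all $j$. A nonzero map $\cO_Z\to\Lambda$ therefore extends step by step to $\cA^+$. Restrict it to $\cA$ and apply Lemma 4.1.
\end{proof}

\begin{Lemma}
Give $u_1,\ldots,u_{12}$ values in $k$ for which $D$ is not nef. For general $\lambda$ and very general $\beta$ we have $\cd V<n$.
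\end{Lemma}

\begin{proof}
Choose an integral curve $\Gamma\subset X_0$ with $D\cdot\Gamma<0$. It is neither an $E_i$ nor the line $z=0$. Choose rational numbers $0<\nu_i<\mu_i$ with $(12H-\sum\nu_iE_i)\cdot\Gamma<0$. On the normalization of $\Gamma$ put $\infty=\dv z$ and $\Sigma=r\sum\nu_iE_i$. Then
\begin{equation}
\deg(\Sigma-12r\infty)>0.
\end{equation}
We call the points of $\infty$ infinite and the others finite. We regard $y,\beta,\lambda$ as functions by setting $z=1$. Divisors of algebraic functions on $\Gamma$ are compared on a finite cover.

\smallskip
\emph{Step 1. The choice of $\lambda$ and $\beta$.}
Choose $\lambda$ with $\dv\lambda=-\infty$ at the infinite points. Let $q$ run through the powers of the characteristic which are congruent to $1$ modulo $e$; in characteristic zero take only $q=1$. Let $U_q$ be the vector space of polynomials $\psi(x_1,x_2)$ of degree at most $q-1$ for which there is $\xi\in k(\Gamma)$ with
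\begin{equation}
\begin{aligned}
\dv\xi&\ge q\Sigma&&\text{at the finite points},\\
\dv(\xi-\psi\lambda^{12rq})&\ge(1-12rq)\infty&&\text{at the infinite points}.
\end{aligned}
\end{equation}
If $\psi=1$, such a $\xi$ is nonzero and satisfies $\dv\xi\ge q(\Sigma-12r\infty)$. This contradicts (6), so $1\notin U_q$. Hence $\beta^{(q-1)/e}\in U_q$ is a proper closed condition on $\beta$. We choose $\beta$ to avoid these countably many conditions. We also require the zeros of the form $\beta$ on the normalization of $\Gamma$ to be simple and to lie outside $\Sigma$ and $\infty$.

Suppose now that $\cd V=n$. By Lemma 4.1 there is a nonzero map $\phi:\cA\to\Lambda$ to a line bundle.

\smallskip
\emph{Step 2. The map $\phi$ extends to $\cA^+$.}
The restriction of $\phi$ to $\cL^{-j}$ is a section of $\cL^j\otimes\Lambda$. If it is nonzero, let $o$ be its order along $G_i$. The divisor $G_i$ is the product of $T$ and a connected variety. On a general copy of $T$ the class $jrQ_i+oN_i+\Lambda|_T$ is effective. Intersecting with $\gamma_i$ and using (5), we get
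$$(o-jr\mu_i)\,\gamma_i\cdot N_i+\gamma_i\cdot\Lambda|_T\ge0.$$
Thus $o\ge jr\mu_i-c$ for an integer $c\ge0$ independent of $i$ and $j$. This means that $\phi$ extends to a map $\cA^+\to\Lambda(cG)$.

\smallskip
\emph{Step 3. Restriction to a curve.}
The image of this map is an ideal sheaf times a line bundle. On the blow-up $Z'$ of this ideal, the pullback of $\cA^+$ maps onto a line bundle. Since $\Xi$ is Cartier in $X$, the embedding of $X$ lifts to $Z$, with $E|_X=\dv z^{37r}$. Choose a smooth projective curve $C$ with a map to $Z'$ whose image in $Z$ is a curve of $X$ lying over $\Gamma$. After a further finite cover, all the divisors $r\nu_iE_i$ are integral on $C$. The pullback $\cA^+|_C$ still maps onto a line bundle.

Let $\cA'$ be the $\cO_C$-algebra which equals $\cA|_C$ away from $G$ and $\bigoplus_j\cL^{-j}(j\Sigma)$ away from $E$. Then $\cA'(-G)\subseteq\cA^+|_C$, with equality at the generic point. So $\cA'$ has a nonzero map to a line bundle. By Lemma 4.1, $V'=\Spec_C\cA'$ is not affine.

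Now $V'$ is a torsor under $\cO_C(12r\infty-\Sigma)$, which has negative degree by (6). It is therefore the complement of a section of positive self-intersection in a ruled surface. This section is not ample. By Nakai's criterion, $V'$ contains a complete curve. Hence $V'$ has a section over a finite cover of $C$. Dividing it by $z^{49r}$, we obtain $f\in\overline{k(\Gamma)}$ with
\begin{equation}
\begin{aligned}
\dv f&\ge\Sigma&&\text{at the finite points},\\
\dv(f-y\lambda^{12r})&\ge-12r\infty&&\text{at the infinite points}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 4. The contradiction.}
By (6), the difference of two solutions of (8) is zero. Let $\tau$ be an automorphism of $\overline{k(\Gamma)}$ over $k(\Gamma)$. Then $\tau y=\zeta y$ for a root of unity $\zeta$, and $\zeta^{-1}\tau f$ also solves (8). Hence $f/y$ is fixed by all $\tau$. It follows that $(f/y)^q\in k(\Gamma)$ for some $q$ as in Step 1. Put
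$$\xi=f^q/y=(f/y)^q\beta^{(q-1)/e}\in k(\Gamma).$$

At the finite points, $\dv\xi\ge q\Sigma-\frac1e\dv\beta$. The divisor of $\xi$ is integral, and $\beta$ has only simple zeros, none in $\Sigma$. So $\dv\xi\ge q\Sigma$ there. At the infinite points we have $\dv y=-\infty$ and
$$\xi-\beta^{(q-1)/e}\lambda^{12rq}=(f-y\lambda^{12r})^q/y.$$
Thus (7) holds for $\psi=\beta^{(q-1)/e}$, contrary to the choice of $\beta$.
\end{proof}

It remains to pass to a cone and to cut the support down to dimension two.

\begin{Theorem}
Let $k=K$ be an uncountable algebraically closed field. There are a local ring $S=k(u)[x]_{(x)}$, a factor domain $L$ of $S$ of dimension $d$, and an ideal $\fa$ with $\dim S/\fa=2$, such that
$$H^{d-1}_\fa(L)\ne0,\qquad H^i_{\fa_\alpha}(L_\alpha)=0\quad(i\ge d-1)$$
for a Zariski dense set of $\alpha\in K^m$. Thus annihilators, supports and cohomological dimension all fail to specialize, and the bound in Theorems 3.1 and 3.2 is the best possible in every characteristic.
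\end{Theorem}

\begin{proof}
Carry out the construction over $k(u)$. Let $Y\to Z$ be the $\PP^1$-bundle which completes $V$. It is an integral projective variety of dimension $n+1$, and $Y_\infty=Y\setminus V\cong Z$ is a Cartier divisor. Embed $Y$ in a projective space with coordinates $x$. Let $C$ be a curve cut out of $Y_\infty$ by $n-1$ hyperplanes. Then $Y_\infty\setminus C$ is covered by $n-1$ affine open sets. Lemma 2.1 gives
\begin{equation}
\cd V\le\cd(Y\setminus C)\le\max\{\cd V,\ n-1\}.
\end{equation}

Let $L$ be the local ring at the vertex of the cone over $Y$, and let $\fa\subset S$ be the ideal of the cone over $C$. Then $d=n+2$ and $\dim S/\fa=2$. For $i\ge2$, the module $H^i_\fa(L)$ is the localization at $(x)$ of the graded module $\bigoplus_jH^{i-1}(Y\setminus C,\cO(j))$. By Lemma 4.3 and (9), $\cd(Y\setminus C)=n$. Hence $H^{n+1}_\fa(L)\ne0$.

The construction spreads out over an open set of parameters and commutes with specialization there. For the blow-up this follows from generic freeness of the graded algebra associated with the ideal of $\Xi$. So, for almost all $\alpha$, the specializations $L_\alpha$ and $\fa_\alpha$ define cones over the corresponding $Y_\alpha$ and $C_\alpha$, and (9) holds for them. By Lemmas 4.2 and 4.4, $\cd V_\alpha<n$ for a Zariski dense set of $\alpha$. For these $\alpha$ we get $\cd(Y_\alpha\setminus C_\alpha)\le n-1$. Therefore $H^i_{\fa_\alpha}(L_\alpha)=0$ for $i\ge n+1$.
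\end{proof}

\noindent\emph{Remark.} The example has $d=53$, and we have not tried to make $d$ small. If one bounds $\dim L$ instead of $\dim L/\fa L$, then vanishing specializes for $\dim L\le2$ by Corollary 3.3 and need not for $\dim L=4$ by [BhM]. We do not know what happens for $\dim L=3$.

\section*{References}

\noindent [BCS] E. Ballico, Y. Cid-Ruiz and A.K. Singh, {\it Generic flatness of the cohomology of thickenings}, arXiv:2602.09201.\par
\noindent [Ba] H. Bass, {\it Big projective modules are free}, Illinois J. Math. 7 (1963), 24-31.\par
\noindent [BhM] B. Bhatt and L. Ma, {\it Local cohomology modules with nonclosed support}, arXiv:2607.28096.\par
\noindent [Br] H. Brenner, {\it Tight closure and projective bundles}, J. Algebra 265 (2003), 45-78.\par
\noindent [BrM] H. Brenner and P. Monsky, {\it Tight closure does not commute with localization}, Ann. of Math. 171 (2010), 571-588.\par
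\noindent [BS] M.P. Brodmann and R.Y. Sharp, {\it Local cohomology}, Cambridge University Press, 1998.\par
\noindent [CCS] M. Chardin, Y. Cid-Ruiz and A. Simis, {\it Generic freeness of local cohomology and graded specialization}, arXiv:2002.12053.\par
\noindent [CS] Y. Cid-Ruiz and I. Smirnov, {\it Effective generic freeness and applications to local cohomology}, arXiv:2302.08196.\par
\noindent [Cu] S.D. Cutkosky, {\it Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986), 149-156.\par
\noindent [DNT] K. Divaani-Aazar, R. Naghipour and M. Tousi, {\it Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc. 130 (2002), 3537-3544.\par
\noindent [EGA] A. Grothendieck and J. Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).\par
\noindent [SGA2] A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.\par
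\noindent [Ho] M. Hochster, {\it Solid closure}, Contemp. Math. 159 (1994), 103-172.\par
\noindent [HR] M. Hochster and J.L. Roberts, {\it Rings of invariants of reductive groups acting on regular rings are Cohen-Macaulay}, Adv. Math. 13 (1974), 115-175.\par
\noindent [HY] M. Hochster and Y. Yao, {\it Generic local duality and purity exponents}, arXiv:2503.02830.\par
\noindent [Ka] M. Katzman, {\it An example of an infinite set of associated primes of a local cohomology module}, J. Algebra 252 (2002), 161-166.\par
\noindent [Kr] W. Krull, {\it Parameterspezialisierung in Polynomringen}, Arch. Math. 1 (1948), 56-64.\par
\noindent [La] R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.\par
\noindent [Le] J. Lesieutre, {\it The diminished base locus is not always closed}, Compos. Math. 150 (2014), 1729-1741.\par
\noindent [Ma] T. Marley, {\it The associated primes of local cohomology modules over rings of small dimension}, Manuscripta Math. 104 (2001), 519-525.\par
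\noindent [NT] D.V. Nhi and N.V. Trung, {\it Specialization of modules over a local ring}, J. Pure Appl. Algebra 152 (2000), 275-288.\par
\noindent [RV] M. Roth and R. Vakil, {\it The affine stratification number and the moduli space of curves}, arXiv:math/0406384.\par
\noindent [Se] A. Seidenberg, {\it The hyperplane sections of normal varieties}, Trans. Amer. Math. Soc. 69 (1950), 357-386.\par
\noindent [Sm] K.E. Smith, {\it Local cohomology and base change}, arXiv:1607.00062.

\end{document}
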